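\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\def\SG{\mathfrak S}
\def\FC{\mathcal F}
\def\IC{\mathcal I}
\def\HC{\mathcal H}
\def\core#1{#1\langle m\rangle}

\begin{document}

\title{Vogan classes do not determine left cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Geck and of Bonnaf\'e--Geck that a left cell is determined by its two-sided cell and its Vogan class. This property fails in every Coxeter group with a parabolic subgroup of type $D_{13}$. Adding further cell isomorphisms of bounded rank does not repair it: in type $D_n$, the largest number of left cells that remain indistinguishable is $2^{n/2+O(\sqrt n)}$. Similar results hold in type $B_n$ with unequal parameters.
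\end{abstract}

\maketitle

The right descent set is constant on each Kazhdan--Lusztig left cell, and the $*$-operations carry left cells to left cells. Iterating these two facts gives Vogan's generalized $\tau$-invariant \cite{Vo,KL}. Its fibres, the \emph{Vogan classes}, are unions of left cells. Bonnaf\'e \cite{Bo2} and, independently, Geck extended the construction to unequal parameters. In \cite{BG} they allowed any isomorphism between left cells of a parabolic subgroup to play the role of a $*$-operation. We speak of Vogan classes \emph{of rank $d$} when all such isomorphisms, on all standard parabolic subgroups of rank at most $d$, are used (see \S\ref{sub:vogan}). Each class of \cite{Bo2} is a union of classes of rank $2$.

The purpose of these invariants is to recover the left cells. They do so in type $A$. They do not in type $D_6$, but there the two-sided cell removes the ambiguity. Geck \cite[\S6]{Ge3} for equal parameters, and Bonnaf\'e and Geck \cite{BG} in general, conjectured that a left cell of a finite Coxeter group is always determined by its two-sided cell together with its Vogan class. The conjecture is supported by computer calculations, including type $E_8$ \cite{GH}. For positive results in type $B_n$ using other operations, see \cite{Ga,Ho,HP}. We show that the conjecture is false, and that it stays false in every rank $d$.

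In type $B_n$, let $b$ be the weight of the sign change and $a$ the weight of the other generators. To count left cells we use the following property.
\begin{itemize}
\item[(M)] The characters of the left cells are multiplicity free.
\end{itemize}

\begin{theoA}
Let $W$ be a Coxeter group with a positive weight function, and let $d\ge2$. Suppose that $W$ has a standard parabolic subgroup of one of the following types, which satisfies {\rm (M)} if it is of type $B$:
\begin{itemize}
\item[(a)] $D_{13}$, with $d=2$;
\item[(b)] $D_n$ or $B_n$, with $n=d^2+6d+6$;
\item[(c)] $B_{3d+6}$, with $b>(d-1)a$.
\end{itemize}
Then $W$ has two distinct left cells lying in the same two-sided cell and in the same Vogan class of rank $d$.
\end{theoA}

\begin{theoB}
Let $W$ be of type $D_n$, or of type $B_n$ satisfying {\rm (M)}, and let $2\le d\le n$. Let $N$ be the largest number of left cells in the intersection of a two-sided cell with a Vogan class of rank $d$. Then, for an absolute constant $C$,
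$$2^{\,n/2-Cd\sqrt n}\le N\le 2^{\,n/2+C\sqrt n}.$$
\end{theoB}

The upper bound already holds for the recording tableau of type $A$ alone. So, in the worst case, the two-sided cell and all operations of rank $o(\sqrt n)$ leave the exponential rate of ambiguity unchanged. Both theorems come from Theorem~\ref{theo:main}, which holds for arbitrary weights and does not use (M).

\medskip
\noindent{\bf Commentary.} Lusztig's conjectures P1--P15 imply (M) in types $B$ and $D$, by \cite{Ge2} and \cite[Chapter 22]{Lu}. Thus (M) is a theorem in type $D_n$, and in type $B_n$ for $b/a\in\{1/2,1,3/2,2\}$ \cite[Chapters 15, 16]{Lu}. It also holds for $b>(n-1)a$ \cite{BI,Bo1}. In all these cases Theorems A and B are unconditional. We do not prove (M) for the remaining weights.

\medskip
\noindent{\bf Notation.} We follow \cite{Bo2} for the Hecke algebra $\HC$ of $(W,S)$, its basis $(C_w)$, the structure constants $h_{x,y,z}$, and the module $M(\Gamma)$, with basis $(c_w)$, of a left cell $\Gamma$. For finite $W$, the corresponding character of $W$ is $[\Gamma]$; the cell $\{1\}$ affords the trivial character. For $I\subset S$, let $X_I$ be the set of shortest representatives of $W/W_I$. We write $w=w^Iw_I$ with $w^I\in X_I$ and $w_I\in W_I$.

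\section{Preliminaries}

\subsection{Parabolic subgroups}
We use three known facts, valid for all positive weights.

\begin{itemize}
\item[(C1)] If $\Phi$ is a left cell of $W_I$, then $X_I\Phi$ is a union of left cells of $W$. For finite $W$, their characters add up to $\Ind_{W_I}^W[\Phi]$ \cite{Ge1}.
\item[(C2)] Let $s\in I$, $u\in W_I$ and $y\in X_I^{-1}$. Then $C_sC_{uy}$ equals $\sum_{u'\in W_I}h_{s,u,u'}C_{u'y}$ plus terms indexed by cosets $W_Iy'$ with $y'\in X_I^{-1}$, $y'<y$. Hence a left cell $\Gamma$ is a disjoint union of sets $\Phi y$, where $\Phi$ is a left cell of $W_I$. These sets are the cells of the based $\HC_I$-module $M(\Gamma)$, and the corresponding subquotients are the $M(\Phi)$. See \cite{BV} and \cite[9.10, 9.11]{Lu}.
\item[(C3)] For finite $W$, two left cells whose characters have a common constituent lie in the same two-sided cell. This holds because $\HC$ is semisimple over the field of fractions.
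\end{itemize}

\subsection{Vogan classes}\label{sub:vogan}
A \emph{cell isomorphism} is a bijection $\sigma:\Phi\to\Phi'$ between left cells such that, for suitable signs, $c_w\mapsto\pm c_{\sigma(w)}$ is an isomorphism of modules. A map $\delta:W_I\to W_I$ is \emph{cellular} if its restriction to each left cell is a cell isomorphism. Every cell isomorphism extends to a cellular map: use $\sigma^{-1}$ on $\Phi'$ if $\Phi'\ne\Phi$, and the identity elsewhere.

We extend a cellular map $\delta$ of $W_I$ by $\delta(w)=w^I\delta(w_I)$. Then $\delta(w)_J=\delta(w_J)$ for $J\supset I$.

\begin{theo}[Bonnaf\'e, Geck]\label{theo:BG}
If $\delta$ is cellular on $W_I$, then its extension is cellular on $W_J$ for every $J\supset I$.
\end{theo}

See \cite{Bo2} and \cite[\S6]{BG}, and \cite{Bo3} for the version with signs.

Let $\IC$ be a family of subsets of $S$, and let $\Delta$ be the monoid generated by the extensions of all cellular maps of all $W_I$ with $I\in\IC$. We say that $w$ and $w'$ are \emph{$\IC$-equivalent} if
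$$\delta(w)_I\sim_L\delta(w')_I\qquad\text{for all }\delta\in\Delta\text{ and }I\in\IC.$$
By (C1) and Theorem~\ref{theo:BG}, the equivalence classes are unions of left cells. The \emph{Vogan classes of rank $d$} are obtained from $\IC=\{I: |I|\le d\}$.

\begin{prop}\label{prop:over}
If two elements of $W_J$ lie in the same Vogan class of rank $d$ of $W_J$, then they lie in the same Vogan class of rank $d$ of $W$.
\end{prop}

\begin{proof}
Consider all pairs $(uy,u'y)$, where $y\in X_J^{-1}$ and $u,u'$ lie in one class of $W_J$. Let $|I|\le d$. It is enough to show that the $I$-components of such a pair lie in one left cell, and that a cellular map $\delta$ of $W_I$ sends the pair to another such pair.

Let $y_0$ be the shortest element of $W_JyW_I$. Put $K=J\cap y_0Iy_0^{-1}$ and $K'=y_0^{-1}Ky_0$. We use the standard description of double cosets \cite[\S2.1]{GP}. The elements of $X_J^{-1}$ in $W_Jy_0W_I$ are the $y_0y_1$ with $y_1\in W_I\cap X_{K'}^{-1}$. Moreover, for $y=y_0y_1$,
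$$(uy)^I=u^Ky_0,\qquad (uy)_I=\tilde uy_1,\qquad\text{where }\tilde u=y_0^{-1}u_Ky_0.$$
Conjugation by $y_0$ identifies $W_K$ and $W_{K'}$ as weighted Coxeter groups, and $|K|\le d$. So $\tilde u$ and $\tilde u'$ lie in one left cell $\Phi$ of $W_{K'}$. By (C2), $\Phi y_1$ lies in one left cell of $W_I$, which proves the first assertion.

A cell isomorphism respects the cells of the restriction to $\HC_{K'}$. So, by (C2), there are a cell isomorphism $\sigma:\Phi\to\Phi'$ and an element $y_1'\in W_I\cap X_{K'}^{-1}$ with $\delta(zy_1)=\sigma(z)y_1'$ for all $z\in\Phi$. Transport $\sigma$ to $W_K$ and extend it to a cellular map $\delta'$. Then $\delta(uy)=\delta'(u)\,y_0y_1'$ and $\delta(u'y)=\delta'(u')\,y_0y_1'$, as required.
\end{proof}

\subsection{Words}
Our words have distinct integer letters. We write $P(w)$ and $Q(w)$ for the insertion and recording tableaux of $w$, and call their shape the \emph{shape} of $w$. The following facts are classical \cite{KL,Fu}.

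\begin{itemize}
\item[(W1)] The left cells of $\SG_n$ are the fibres of $Q$, and they are the Vogan classes of rank $2$. A left cell of shape $\nu$ affords the irreducible character $\chi^\nu$. The $P$-preserving bijection between two left cells of the same shape is a cell isomorphism. It is a composite of Knuth moves, that is, of $*$-operations.
\item[(W2)] The recording tableau of a block of consecutive letters of $w$ is determined by $Q(w)$. If the block is replaced by a Knuth equivalent block with recording tableau $R$, then $P(w)$ is unchanged, and the new recording tableau depends only on $Q(w)$ and $R$. For an initial block of length $k$, it is obtained by substituting $R$ for the entries $1,\dots,k$.
\item[(W3)] Fix an interval of integers. The subwords of two Knuth equivalent words on this interval are Knuth equivalent. If the subword of $w$ on the interval is replaced by another word on the interval with the same recording tableau, then $Q(w)$ is unchanged.
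\item[(W4)] (Greene) The total length of the first $d$ rows of the shape of $w$ is the largest size of a union of $d$ disjoint increasing subwords. The same holds for columns and decreasing subwords.
\end{itemize}

\section{Pure cells}

\begin{quote}
{\bf Hypothesis and notation.} {\it From now on, $B_n$ is the group of signed permutations, written as words $w(1)\cdots w(n)$. It is generated by the sign change $t$ of $1$, of weight $b\ge0$, and the transpositions $s_1,\dots,s_{n-1}$, of weight $a>0$. The subgroup $D_n$ is generated by $s_0=ts_1t$ and $s_1,\dots,s_{n-1}$.}
\end{quote}

\subsection{Types $B$ and $D$ together}
The value $b=0$ encodes type $D$. In that case we \emph{define} the left cells of $B_n$ to be the sets $\Gamma\cup t\Gamma$, where $\Gamma$ is a left cell of $D_n$. The character of such a set is $\Ind_{D_n}^{B_n}[\Gamma]$. The group $D_1$ is trivial.

Let $w[k]\in B_k$ be the $B_k$-component of $w$. It is obtained from the first $k$ letters by keeping their signs and standardizing their absolute values. Let $\core w\in B_m$ be the subword formed by the letters of absolute value at most $m$. Then $w=\core w\,y$, where $y$ is the shortest element of $B_mw$. The $\SG_n$-component of $w$ is the standardization of the word $w$.

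\begin{lem}\label{lem:B}
Let $b\ge0$.
\begin{itemize}
\item[(a)] If $Q$ is a standard tableau of shape $\nu$, then $\{w:Q(w)=Q\}$ is a union of left cells, with total character $\Ind_{\SG_n}^{B_n}\chi^\nu$.
\item[(b)] If $\Phi$ is a left cell of $B_k$, then $\{w:w[k]\in\Phi\}$ is a union of left cells, with total character $\Ind_{B_k}^{B_n}[\Phi]$.
\item[(c)] If $\chi$ is a constituent of $\Res_{B_m}[\Gamma]$, then there is $w\in\Gamma$ such that $\chi$ occurs in the left cell of $\core w$.
\item[(d)] Knuth moves do not change the character of the left cell of an element. If $b=0$, then $w\mapsto wt$ permutes the left cells and preserves their characters.
\end{itemize}
\end{lem}

\begin{proof}
For $b>0$, use (C1), (C2) and Theorem~\ref{theo:BG}. For $b=0$, we apply the same results in $D_n$. Left multiplication by $t$ only changes the sign of the letter $\pm1$, so it preserves $Q$ and commutes with Knuth moves. Also $(\Gamma\cup t\Gamma)t=\Gamma'\cup t\Gamma'$, where $\Gamma'=t\Gamma t$. This gives (a) and (d).

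The $D_k$-component of $w\in D_n$ is whichever of $w[k]$ and $t\cdot w[k]$ lies in $D_k$, and $(tw)[k]$ is also one of these two elements. This gives (b). Finally, if $w=uy$ with $u\in D_m$ and $y\in D_n$ shortest in $D_my$, then $\core w$ is $u$ or $ut$. So (c) follows from (d) and the identity $\Res_{B_m}\Ind_{D_n}^{B_n}=\Ind_{D_m}^{B_m}\Res_{D_m}$.
\end{proof}

For $b>0$, an \emph{operation on $B_k$} means a cellular map. For $b=0$, it means either a cellular map of $D_k$ extended by $\delta(tw)=t\delta(w)$, or the map $w\mapsto wt$ on $B_1$. An operation acts on $B_j$, for $j\ge k$, by replacing the component $w[k]$ by $\delta(w[k])$. If it comes from $D_k$, this action commutes with left multiplication by $t$ and agrees on $D_j$ with the extension of \S\ref{sub:vogan}. So in every case, \emph{an operation sends each left cell of $B_j$ onto a left cell with the same character}.

\subsection{Characters inflated from the symmetric group}
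Let $\chi^{\lambda,\mu}$ be the irreducible characters of $B_n$, labelled so that $\chi^{\lambda,\varnothing}$ is the inflation of $\chi^\lambda$. Restriction to $B_{n-1}$ removes one box from $\lambda$ or $\mu$ in all possible ways. Moreover
\begin{equation}\label{eq:LR}
\Ind_{\SG_n}^{B_n}\chi^\nu=\sum_{\lambda,\mu}c^\nu_{\lambda\mu}\,\chi^{\lambda,\mu},
\end{equation}
where the $c^\nu_{\lambda\mu}$ are the Littlewood--Richardson coefficients \cite[\S6.1]{GP}.

We call a left cell \emph{pure} if its character has a constituent of the form $\chi^{\lambda,\varnothing}$. Its elements are then also called pure.

\begin{lem}\label{lem:pure}
\begin{itemize}
\item[(a)] For each standard tableau $Q$, there is exactly one pure left cell with recording tableau $Q$.
\item[(b)] If $\chi^{\lambda,\varnothing}$ occurs in $[\Gamma]$, then the elements of $\Gamma$ have shape $\lambda$.
\item[(c)] If $w$ is pure, then so is $w[k]$ for every $k$.
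\end{itemize}
\end{lem}

\begin{proof}
The coefficient $c^\nu_{\lambda\varnothing}$ is $1$ if $\lambda=\nu$ and $0$ otherwise. So (a) and (b) follow from Lemma~\ref{lem:B}(a) and \eqref{eq:LR}. For (c), let $\Phi$ be the left cell of $w[k]$. By Lemma~\ref{lem:B}(b) and Frobenius reciprocity, $[\Phi]$ shares a constituent with the restriction of some $\chi^{\lambda,\varnothing}$. Every constituent of that restriction has empty second partition.
\end{proof}

In particular, Knuth moves and operations send a pure element to a pure element of the same shape.

Suppose that $b>(k-1)a$. Then $\SG_k$ is a union of left cells of $B_k$ \cite{BI,Bo1}, and $t$ acts trivially in their representations. So in this case the pure elements of $B_k$ are exactly the words with positive letters.

\section{The main result}

The idea is to protect the beginning of a word by a pure subword. Operations performed there see only this subword, and cannot detect the signs of the other letters.

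\begin{quote}
{\bf Hypothesis and notation.} {\it Throughout this section, $1\le d\le n$ and $\nu$ is a partition of $n$. We consider two situations.
\begin{itemize}
\item[(H)] $b\ge0$ is arbitrary, and $\kappa$ consists of the boxes of $\nu$ lying in the first $d$ rows or in the first $d$ columns.
\item[(R)] $b>(d-1)a$, and $\kappa$ consists of the first $d$ rows of $\nu$.
\end{itemize}
Put $m=|\kappa|$, so that $d\le m\le n$, and
$$\FC=\{w\in B_n:\ w\text{ has shape }\nu,\ \core w\text{ is pure of shape }\kappa\}.$$}
\end{quote}

\begin{lem}\label{lem:frozen}
The set $\FC$ is stable under Knuth moves. Let $w\in\FC$. In case {\rm (H)}, the first $d$ letters of $w$ are the first $d$ letters of $\core w$. In case {\rm (R)}, they are positive. In both cases, $w[k]$ is pure for $k\le d$.
\end{lem}

\begin{proof}
By (W3), a Knuth move on $w$ replaces $u=\core w$ by a Knuth equivalent word, which is again pure of shape $\kappa$.

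Suppose that a letter $z<-m$ is among the first $d$ letters of $w$. Choose $d$ disjoint increasing subwords of $u$, possibly empty, of total length $\kappa_1+\dots+\kappa_d$. At most $d-1$ letters precede $z$, so one of these subwords has no letter before $z$. Adding $z$ to it, we get from (W4)
$$\nu_1+\dots+\nu_d>\kappa_1+\dots+\kappa_d.$$
This contradicts the definition of $\kappa$.

In case (H), the same argument with decreasing subwords and columns excludes a letter $z>m$. Thus $w[k]=u[k]$, which is pure by Lemma~\ref{lem:pure}(c). In case (R), the first $d$ letters of $u$ are positive, because $u[d]$ is pure. Each of the first $d$ letters of $w$ is either one of these or exceeds $m$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\delta$ be an operation on $B_k$, with $k\le d$. If $w\in\FC$, then $\delta(w)\in\FC$, and $Q(\delta(w))$ depends only on $\delta$ and $Q(w)$.
\end{prop}

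\begin{proof}
By Lemmas~\ref{lem:frozen} and \ref{lem:pure}(a), the left cell $\Phi$ of $w[k]$ is pure and is determined by $Q(w)$. The cell $\delta(\Phi)$ is pure of the same shape. Let $R$ be its recording tableau. Let $w'$ be the word obtained from $w$ by Knuth moves on the first $k$ letters, in such a way that these letters acquire the recording tableau $R$. By (W2), $Q(w')$ has shape $\nu$ and depends only on $\delta$ and $Q(w)$.

\smallskip
{\it Case {\rm (R)}.} Here $\Phi$ and $\delta(\Phi)$ are left cells of $\SG_k$, and $\delta$ is a cell isomorphism between them for $\SG_k$. Their modules are absolutely irreducible over the field of fractions. By (W1) and Schur's lemma, $\delta$ is the $P$-preserving bijection on $\Phi$. So $\delta(w)=w'$, which lies in $\FC$.

\smallskip
{\it Case {\rm (H)}.} Put $u=\core w$. The operation changes only the first $k$ letters of $w$, and it keeps the set of their absolute values. By Lemma~\ref{lem:frozen}, $\delta(w)$ is therefore obtained from $w$ by replacing the subword $u$ by $\delta(u)$, which is pure of shape $\kappa$.

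For $k\le j\le m$, the element $u[j]$ is pure. Hence $\delta(u)[j]=\delta(u[j])$ has the same shape as $u[j]$. A recording tableau is the sequence of the shapes of the initial blocks. So $Q(\delta(u))$ is obtained from $Q(u)$ by substituting $R$ for the entries $1,\dots,k$. By (W2), this is also $Q(\core{w'})$.

The words $\delta(w)$ and $w'$ thus differ only in their subwords on the interval $[-m,m]$, and these subwords have the same recording tableau. By (W3), $Q(\delta(w))=Q(w')$. In particular $\delta(w)$ has shape $\nu$, so it lies in $\FC$.
\end{proof}

We can also allow factors of type $A$ of any size. For $b>0$, every standard parabolic subgroup of $B_n$ has the form $B_k\times W_{I'}$, with $k\ge0$ and $I'\subset\{s_{k+1},\dots,s_{n-1}\}$. We call $k$ its \emph{depth}. A standard parabolic subgroup of $D_n$ containing both $s_0$ and $s_1$ has the form $D_k\times W_{I'}$, and again we call $k$ its depth. The other standard parabolic subgroups of $D_n$ are given depth $1$.

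Let $\approx_d$ be the $\IC$-equivalence for the family of all subsets of depth at most $d$. It is a relation on $B_n$ if $b>0$, and on $D_n$ if $b=0$. Depth is at most rank, apart from the trivial subgroup. So $w\approx_dw'$ implies that $w$ and $w'$ lie in the same Vogan class of rank $d$.

In $D_n$, the relation $w\approx_1w'$ already implies that $w$ and $w'$ lie in the same class of rank $2$. Indeed, the only subset of rank $2$ and depth $2$ is $\{s_0,s_1\}$. Its only cellular map is the identity, and the corresponding component is given by the descent set.

\begin{theo}\label{theo:main}
Let $Q$ be a standard tableau of shape $\nu$. Consider all left cells with recording tableau $Q$ whose character has a constituent $\chi^{\lambda,\mu}$ with $\lambda\supset\kappa$. These cells (intersected with $D_n$ if $b=0$) lie in a single class for $\approx_d$.
\end{theo}

\begin{proof}
If $\lambda\supset\kappa$, then $\chi^{\kappa,\varnothing}$ occurs in the restriction of $\chi^{\lambda,\mu}$ to $B_m$. By Lemmas~\ref{lem:B}(c) and \ref{lem:pure}(b), each of the cells in question meets $\FC$. So it suffices to show that two elements of $\FC$ with the same recording tableau are equivalent. When $b=0$ we take these elements in $D_n$; this is possible because $\FC$ and $Q$ are invariant under left multiplication by $t$.

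Let $I$ have depth at most $d$, let $\delta$ be cellular on $W_I$, and let $w\in\FC$. We claim:
\begin{itemize}
\item[$(*)$] $\delta(w)\in\FC$, and $Q(w)$ determines both $Q(\delta(w))$ and the left cell of $w_I$.
\end{itemize}
The theorem follows by applying $(*)$ repeatedly.

Suppose first that $W_I$ is $B_k\times W_{I'}$ or $D_k\times W_{I'}$, where we allow the first factor to be absent. The left cell of $w_I$ is a product $\Phi\times\Psi$. Now $Q(w)$ determines $\Phi$ by Lemmas~\ref{lem:frozen} and \ref{lem:pure}(a), and it determines $\Psi$ by (W1) and (W2).

Write $\delta(\Phi\times\Psi)=\Phi'\times\Psi'$. The modules $M(\Psi)$ and $M(\Psi')$ are absolutely irreducible over the field of fractions. They are isomorphic, as one sees by restricting to $\HC_{I'}$. Let $\rho:\Psi\to\Psi'$ be the bijection that preserves $P$ in each factor. By Schur's lemma, $\delta$ acts on $\Phi\times\Psi$ as $\sigma\times\rho$, for a cell isomorphism $\sigma:\Phi\to\Phi'$. So $\delta(w)$ is obtained from $w$ by Knuth moves followed by an operation on $B_k$, all determined by $Q(w)$. Now $(*)$ follows from (W2), Lemma~\ref{lem:frozen} and Proposition~\ref{prop:key}.

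There remains the case $b=0$, $s_0\in I$, $s_1\notin I$. The cell of $w[1]$ is all of $B_1$, so the proof of Proposition~\ref{prop:key} for the operation $w\mapsto wt$ gives $wt\in\FC$ and $Q(wt)=Q(w)$. Hence conjugation by $t$ preserves $\FC$ and the recording tableaux of its elements. It exchanges $s_0$ and $s_1$, and so reduces this case to the previous one.
\end{proof}

\section{Counterexamples}

\subsection{Littlewood--Richardson multiplicities}
We keep the notation of the previous section.

\begin{coro}\label{coro:count}
Let $W=D_n$ if $b=0$. Let $W=B_n$, and assume {\rm (M)}, if $b>0$. If $\lambda\supset\kappa$, then $W$ has $c^\nu_{\lambda\mu}$ distinct left cells lying in one two-sided cell and in one class for $\approx_d$.
\end{coro}

\begin{proof}
Assume $c^\nu_{\lambda\mu}\ne0$ and fix $Q$ of shape $\nu$. If $b=0$, we are in case (H). Then $\nu/\lambda$ misses the first column, so $\mu_1<\nu_1=\lambda_1$. Thus $\lambda\neq\mu$, and $\chi^{\lambda,\mu}$ remains irreducible on $D_n$.

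By (M) and \eqref{eq:LR}, exactly $c^\nu_{\lambda\mu}$ left cells with recording tableau $Q$ contain $\chi^{\lambda,\mu}$. Apply (C3) and Theorem~\ref{theo:main}.
\end{proof}

In case (H), the skew shape $\nu/\kappa$ is a translate of a partition $\theta$. If $\kappa\subset\lambda\subset\nu$, then $\lambda/\kappa$ is the corresponding translate of a partition $\alpha\subset\theta$, and
\begin{equation}\label{eq:theta}
c^\nu_{\lambda\mu}=c^\theta_{\alpha\mu}.
\end{equation}
A given non-empty $\theta$ arises in this way whenever
\begin{equation}\label{eq:size}
n\ge d^2+d(\theta_1+\theta_1')+|\theta|,
\end{equation}
where $\theta'$ is the conjugate partition. Indeed, place the top left box of $\theta$ at $(d+1,d+1)$, take the smallest partition containing this translate, and lengthen its first row.

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:over} and (C1), we may assume that $W$ is the given parabolic subgroup.

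For (a) and (b), use case (H) with $\theta=(3,2,1)$ and $\alpha=\mu=(2,1)$. Then $c^\theta_{\alpha\mu}=2$, and \eqref{eq:size} reads $n\ge d^2+6d+6$. Corollary~\ref{coro:count} gives (b). Applied with depth $1$ in $D_{13}$, it gives (a); there $\nu=(4,4,3,2)$ and $\lambda=(4,3,2,1)$.

For (c), use case (R) with $\nu=(3^{d+1},2,1)$, $\lambda=(3^d,2,1)$ and $\mu=(2,1)$. Again $c^\nu_{\lambda\mu}=2$.
\end{proof}

\noindent{\sc Example -} In $B_{12}$ with $b>11a$, consider the following words, where $\bar i=-i$:
\begin{align*}
x&=9\ \ 4\ \ 7\ \ 1\ \ 5\ \ 8\ \ \overline{10}\ \ 2\ \ 6\ \ \overline{12}\ \ \overline{11}\ \ 3,\\
y&=7\ \ 4\ \ 9\ \ 1\ \ 5\ \ 8\ \ \overline{10}\ \ 2\ \ 6\ \ \overline{12}\ \ \overline{11}\ \ 3.
\end{align*}
Both are row reading words of tableaux of shape $(3,3,3,2,1)$, so $Q(x)=Q(y)$. For both, the subword on $[-6,6]$ is $415263$, which is pure of shape $(3,3)$. So $x$ and $y$ belong to the set $\FC$ of case (R) with $d=2$, and they lie in the same Vogan class of rank $2$.

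Their negative subwords coincide. Their positive subwords have the same insertion tableau, with rows $123$, $456$, $78$, $9$. But the seventh positive letter creates a box in row $4$ for $x$ and in row $3$ for $y$. By \cite{BI}, $x$ and $y$ lie in the same right cell and in different left cells.

\subsection{The size of the failure}

\begin{proof}[Proof of Theorem B]
The numbers of partitions and of bipartitions of $n$ are $e^{O(\sqrt n)}$.

By (W1), the recording tableau is constant on a Vogan class of rank $d$. If its shape is $\nu$, then the class contains at most $\sum_{\lambda,\mu}c^\nu_{\lambda\mu}$ left cells. Comparing degrees in $\Res\Ind\chi^\nu$ gives $\sum_{\lambda,\mu}(c^\nu_{\lambda\mu})^2\le 2^n$. The upper bound follows by the Cauchy--Schwarz inequality.

For the lower bound we use Stanley's estimate for the largest Littlewood--Richardson coefficient (see \cite{PPY}), keeping track of the shape. Let $r\ge1$, and let $\theta$ be a partition of $r$ for which $f=\chi^\theta(1)$ is maximal. Then $f^2\ge r!\,e^{-O(\sqrt r)}$. Each of the $f^2$ permutations of shape $\theta$ has an increasing subword of length $k=\theta_1$. Hence
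$$\frac{f^2}{r!}\le\binom rk\frac1{k!}\le\Bigl(\frac{e^2r}{k^2}\Bigr)^k.$$
If $k\ge2e\sqrt r$, the right side is at most $4^{-k}$. It follows that $\theta_1\le C_0\sqrt r$ for an absolute constant $C_0$. The same holds for $\theta'_1$.

The character $\Ind_{\SG_r}^{B_r}\chi^\theta$ has degree $2^rf$, and every irreducible character of $B_r$ has degree at most $\sqrt{2^rr!}$. So \eqref{eq:LR} provides $\alpha$ and $\mu$ with
$$c^\theta_{\alpha\mu}\ge2^{\,r/2-O(\sqrt r)}.$$

Now take $r=n-d^2-2d\lceil C_0\sqrt n\rceil$. The lower bound is trivial, for $C$ large, unless $d\le\sqrt n$ and $r\ge1$. In that case $r=n-O(d\sqrt n)$ and \eqref{eq:size} holds. We conclude by \eqref{eq:theta} and Corollary~\ref{coro:count}.
\end{proof}

\section{Commentaries}

\subsection{}
Theorem~\ref{theo:main} also explains the classical failure in type $D_6$. Take $d=1$ and $\nu=(3,3)$, so that $\kappa=(3,1)$. The characters $\chi^{(3,3),\varnothing}$ and $\chi^{(3,2),(1)}$ belong to different families of $D_6$. We obtain two left cells in one Vogan class, but in different two-sided cells. To stay inside one two-sided cell, our construction uses a Littlewood--Richardson coefficient greater than $1$, and hence six boxes outside the hook. We do not know whether $13$ is the smallest rank of a counterexample in type $D$.

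\subsection{}
Theorem A applies to the affine Weyl groups $\widetilde D_n$ and $\widetilde B_n$ for $n\ge13$, with arbitrary positive weights. Theorem B can be stated for enveloping algebras. Left cells of $D_n$ correspond to primitive ideals of $U(\mathfrak{so}_{2n})$ with trivial infinitesimal character, and the two-sided cell determines the associated variety. So as many as $2^{n/2+O(\sqrt n)}$ of these ideals share both their associated variety and their generalized $\tau$-invariant.

\subsection{}
For equal parameters one can also use \emph{multi-valued} operators, which relate non-isomorphic left cells. Examples are the operators of type $B_2$ in \cite{Ga} and of type $D_4$ in \cite{GV}. They need not preserve purity, so the positive results obtained with them do not conflict with ours.

For $b/a\in\{1/2,3/2\}$ or $b>(n-1)a$, even multi-valued operators of bounded rank are insufficient. For these weights, each two-sided cell of $B_j$, $j\le n$, carries a single irreducible character \cite{Lu,Ge2,Bo1}. So the right cell of a pure element consists of pure elements of the same shape. Replace $w[k]$, for $k\le d$, by \emph{any} element of its right cell. By the right-handed form of (C2), each $u[j]$ with $j\ge k$ in case (H) of Proposition~\ref{prop:key} stays in its right cell. That proof therefore applies: the new word lies in $\FC$, and its recording tableau differs from $Q(w)$ only in the entries $1,\dots,k$. Every such tableau is already reached by Knuth moves. So these operators, too, cannot separate two elements of $\FC$ with the same recording tableau.

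\end{document}
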